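\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\renewcommand{\k}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\YD}{{}^{\G}_{\G}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qt}{\tilde q}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the lifting of Nichols algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\k$ be algebraically closed of characteristic $p\ge5$, and let $\G$ be a finite abelian group whose order has no prime divisor $\le7$ other than $p$. We extend the classification of Andruskiewitsch and Schneider to this setting. The prime $p$ may divide the dimension and the order of $\G$, and the braiding need not be diagonal. For finite-dimensional pointed Hopf algebras with group $\G$ we obtain
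\begin{itemize}
\item a largest Hopf subalgebra $K\supset\k\G$ of dimension $p^a|\G|$,
\item generators, relations and all isomorphisms, in terms of $K$, for those generated by group-like and skew-primitive elements, and
\item for $p\nmid|\G|$, all liftings of all finite-dimensional Nichols algebras, in terms of restricted Lie algebras.
\end{itemize}
\end{abstract}

\section*{Introduction}

Let $A$ be a finite-dimensional pointed Hopf algebra with abelian group $\G=G(A)$. Then $\gr A\cong R\#\k\G$, and $R$ contains the Nichols algebra $\B(V)$ of the infinitesimal braiding $V=R(1)$. The lifting method asks which $V$ occur, whether $R=\B(V)$, and which $A$ have a given graded Hopf algebra.

In characteristic zero, Andruskiewitsch and Schneider \cite{AS} answered these questions for $|\G|$ prime to $210$. Helbig \cite{Hel} computed many liftings of rank two outside this range. Building on Heckenberger's classification, Angiono \cite{An} and Angiono and Garc\'ia Iglesias \cite{AG} completed the program for all abelian groups.

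In characteristic $p$ there are classifications in small rank or dimension \cite{Sc,CLW,NW}. Xiong \cite{X} proved that $A$ is a cocycle deformation of $\B(V)\#\k\G$ if $p\nmid\dim A$ and $p$ avoids a finite set depending on $\G$. Once $p$ divides $\dim A$, even $\G=1$ gives all connected Hopf algebras, and among them all restricted enveloping algebras. A general classification therefore has to take the Hopf algebras of dimension $p^a|\G|$ as given, and to explain how they combine with small quantum groups.

We do this for $p\ge5$ when the part of $|\G|$ prime to $p$ is prime to $210$. Every $A$ has a largest Hopf subalgebra $K\supset\k\G$ of dimension $p^a|\G|$. Suppose that $A$ is generated by group-like and skew-primitive elements. Our main result, Theorem \ref{main}, says that $A$ is generated over $K$ by elements $x_1,\dots,x_\theta$ of finite Cartan type. Within a connected component of the Dynkin diagram they satisfy the relations of a quantized enveloping algebra. The remaining relations are
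\[
kx_i=\omega_i(k_{(1)})x_ik_{(2)},\qquad
x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j),\qquad
x_\beta^{N_\beta}=u_\beta\in K,
\]
for $k\in K$, for $i,j$ in different components, and for positive roots $\beta$. We give the exact conditions on the parameters and determine the isomorphisms. Theorem \ref{liftings} specializes this to the liftings of Nichols algebras. Two features have no counterpart in characteristic zero: primitive elements can act on the $x_i$ with nonzero weights, and the root vector parameters can be obstructed.

Our construction extends that of \cite{AS}. Diagonal braidings over a general Hopf algebra appear in \cite{AAG}, and quotients by ideals of a Hopf subalgebra in \cite{Ma}. The new steps are the construction of $K$, the proof that it acts on each $x_i$ by a character, and the resulting converse. We do not classify the extensions obtained by adjoining divided powers of root vectors; see Remark \ref{limits}.

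Section 1 treats the possible braidings. Section 2 transfers the PBW theory to characteristic $p$. The Hopf algebras are constructed in Section 3 and classified in Section 4.

Throughout, $\k$ is algebraically closed of characteristic $p\ge5$, and $\G=\G_p\times\G'$ is a finite abelian group, where $\G_p$ is a $p$-group and $|\G'|$ is prime to $210p$. We use the theorems of Taft--Wilson and Nichols--Zoeller freely; see \cite{Mo}.

\section{Nichols algebras}

\subsection{Weights}

Put $\Lambda=\G\times\widehat\G$ and write $\gamma=(g_\gamma,\chi_\gamma)$. Characters are trivial on $\G_p$. We set
\[
q(\gamma,\delta)=\chi_\delta(g_\gamma),\qquad
\qt(\gamma,\delta)=q(\gamma,\delta)q(\delta,\gamma).
\]
Every value of $q$ has order prime to $210$, so this order is $1$ or at least $11$.

An object $V\in\YD$ is the direct sum of the subobjects $V_\gamma$, where $V_\gamma$ consists of the elements of degree $g_\gamma$ on which $\G'$ acts by $\chi_\gamma$. If $V_\gamma\ne0$, we call $\gamma$ a \emph{weight} of $V$, of multiplicity $\dim V_\gamma$. Each composition factor of $V_\gamma$ is the one-dimensional object $\k_\gamma$.

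A \emph{pre-Nichols algebra} of $V$ is a graded braided Hopf algebra between $T(V)$ and $\B(V)$. If $W$ is a subobject of primitive elements of a finite-dimensional braided Hopf algebra, then $\dim\B(W)<\infty$. Indeed, filtering the subalgebra generated by $W$ by word length gives a pre-Nichols algebra of $W$.

\subsection{Cartan matrices}

A matrix $(q_{ij})$ of values of $q$ is of \emph{finite Cartan type} if $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type. In a connected component $J$ all $q_{ii}$ then have the same order $N_J\ge11$. We also denote it by $N_i$ or $N_\beta$, for $i\in J$ or a positive root $\beta\in\Phi_J^+$. We write $i\not\sim j$ for vertices in different components, and put
\[
d=\prod_JN_J^{|\Phi_J^+|}.
\]
This number is prime to $p$.

We need two facts from the theory of the Weyl groupoid. Both hold over any field; see \cite{He}, \cite[Chapters 10, 14, 15]{HS} and \cite[Section 4]{HV}.
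\begin{itemize}
\item[(W1)] If a Nichols algebra of diagonal type is finite-dimensional, then some iterated reflection of its braiding matrix has an associated Cartan matrix of finite type. Here, for $i\ne j$, $-a_{ij}$ is the least $m\ge0$ with $(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0$.
\item[(W2)] The Nichols algebra of a matrix of finite Cartan type as above has dimension $d$.
\end{itemize}

For the rest of this section let $V\in\YD$ with $\dim\B(V)<\infty$. List the weights with $q(\gamma,\gamma)\ne1$, with multiplicities, as $\gamma_i=(g_i,\chi_i)$, $1\le i\le\theta$. Put $q_{ij}=q(\gamma_i,\gamma_j)$. Let $V_0$ be the sum of the other weight spaces, and let $\Lambda_0$ be the radical of $\qt$ on the subgroup generated by all weights of $V$. As the values of $q$ have odd order, $q(\gamma,\gamma)=1$ for $\gamma\in\Lambda_0$.

\begin{prop}\label{cartan}
The matrix $(q_{ij})$ is of finite Cartan type. The group $\Lambda_0$ contains the weights of $V_0$ and all $\gamma_i^{N_i}$. For $i\ne j$ we have $q_{ij}q_{ji}\ne q_{ii}^2$. In particular the cosets $\gamma_i\Lambda_0$ are distinct and nontrivial, and
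\[
V=V_0\oplus\k x_1\oplus\dots\oplus\k x_\theta,\qquad \k x_i\cong\k_{\gamma_i}.
\]
\end{prop}

\begin{proof}
A composition series of $V$ induces a Hopf algebra filtration of $\B(V)$. Its graded algebra is a pre-Nichols algebra of the sum of the composition factors. So (W1) applies to this sum.

For $m\le3$ the number $(m+1)_t$ is nonzero for every value $t$ of $q$, since $p\ge5$. Hence the reflected matrix $(q'_{rs})$ given by (W1) satisfies $q'_{rs}q'_{sr}=(q'_{rr})^{a_{rs}}$. For such a matrix, each simple reflection preserves the quadratic form $\alpha\mapsto q'(\alpha,\alpha)$ on the root lattice. Thus reflections change neither the diagonal entries nor the products $q'_{rs}q'_{sr}$, and the original matrix satisfies the same equations.

This proves the first two claims. The third holds because $2\le2-a_{ij}\le5<N_i$. Finally, $\gamma_j\in\gamma_i\Lambda_0$ would give $q_{ij}q_{ji}=q_{ii}^2$.
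\end{proof}

For $\alpha=\sum n_i\alpha_i$ put $\gamma_\alpha=(g_\alpha,\chi_\alpha)=\prod\gamma_i^{n_i}$.

\begin{lem}\label{comb}\
\begin{enumerate}
\item[(1)] If $\alpha=\beta+\beta'$ with $\beta,\beta'\in\Phi_J^+$, then $\chi_\alpha\ne\varepsilon$ and $V_{\gamma_\alpha}=0$.
\item[(2)] If $i\not\sim j$, then $V_{\gamma_i\gamma_j}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Normalize the invariant form so that short roots have square length $2$, and let $t=q_{ii}$ for a short simple root of $J$. Then $q(\gamma_\alpha,\gamma_\alpha)=t^n$, where $n=(\alpha,\alpha)/2$ is positive. Outside type $G_2$ we have $n\le8$. In type $G_2$ we have $n\le12$ and $n=a^2-3ab+3b^2$ for integers $a,b$, so $n\ne11$ by reduction modulo $3$. Therefore $N_J\nmid n$ and $q(\gamma_\alpha,\gamma_\alpha)\ne1$. It follows that $\chi_\alpha\ne\varepsilon$ and that $\gamma_\alpha$ is not a weight of $V_0$.

Suppose that $\gamma_\alpha=\gamma_j$. Applying $\qt(\gamma_i,-)$ for $i\in J$ gives
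\[
\langle\alpha,\alpha_i^\vee\rangle\equiv a_{ij}\pmod{N_J}.
\]
The two sides have absolute value at most $6$ and $3$, so they are equal. Hence $\alpha=\alpha_j$ if $j\in J$, and $\alpha=0$ otherwise. Both are impossible.

(2) We have $\qt(\gamma_i,\gamma_i\gamma_j)=q_{ii}^2$. By Proposition \ref{cartan}, the only weight $\delta$ of $V$ with $\qt(\gamma_i,\delta)=q_{ii}^2$ is $\gamma_i$, and $\gamma_i\gamma_j\ne\gamma_i$.
\end{proof}

\subsection{Pre-Nichols algebras}

\begin{lem}\label{commute}
In every finite-dimensional pre-Nichols algebra $Q$ of $V$ we have $V_0x_i=x_iV_0$.
\end{lem}

\begin{proof}
Choose a composition series $(F_r)$ of $V_0$. Let $y\in F_r\setminus F_{r-1}$ have weight $\gamma$, and put $w=yx_i-q(\gamma,\gamma_i)x_iy$. In the braided Hopf algebra $Q/(F_{r-1})$ the element $y$ spans a subobject, and $w$ is primitive because $\qt(\gamma,\gamma_i)=1$.

If $w$ were nonzero in this quotient, then $\k x_i\oplus\k w$ would have a finite-dimensional Nichols algebra. Its weights $\gamma_i$ and $\gamma\gamma_i$ both have self-braiding $q_{ii}$, and $\qt(\gamma_i,\gamma\gamma_i)=q_{ii}^2$. This contradicts Proposition \ref{cartan}.

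Hence $w\in F_{r-1}V+VF_{r-1}$. Comparing weights modulo $\Lambda_0$ gives $w\in F_{r-1}x_i+x_iF_{r-1}$. By induction, $F_rx_i=x_iF_r$ for all $r$.
\end{proof}

\section{Root vectors}

Let $\gamma_1,\dots,\gamma_\theta\in\Lambda$ have a matrix of finite Cartan type, and put $V_J=\bigoplus_{i\in J}\k x_i$. Let $\lambda_{ij}\in\k$, for $i\not\sim j$, satisfy $\lambda_{ji}=-q_{ji}\lambda_{ij}$ and vanish unless $g_ig_j\ne1$ and $\chi_i\chi_j=\varepsilon$.

\begin{prop}\label{pbw}
There are $\Z^\theta$-graded pre-Nichols algebras $R_J=T(V_J)/I_J$, with root vectors $x_\beta$ of degree $\beta\in\Phi_J^+$ and $x_{\alpha_i}=x_i$, such that the following hold. Put $z_\beta=x_\beta^{N_\beta}$.
\begin{enumerate}
\item[(1)] The ordered monomials in the $x_\beta$ are a basis of $R_J$. The $z_\beta$ generate a braided Hopf subalgebra $Z_J$.
\item[(2)] The ideal $I_J$ is generated in degrees $\beta+\beta'$ with $\beta,\beta'\in\Phi_J^+$.
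\item[(3)] Let $U$ be the quotient of $\k\langle x_1,\dots,x_\theta\rangle\#\k\G$ by all $I_J$ and by
\begin{equation}\label{link}
x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j),\qquad i\not\sim j.
\end{equation}
Then the elements $x^{\mathbf n}g$ are a basis of $U$, where $g\in\G$ and $x^{\mathbf n}=\prod_\beta x_\beta^{n_\beta}$ runs through the ordered monomials in all root vectors. In $U$,
\begin{equation}\label{central}
z_\beta x_i=\chi_i(g_\beta)^{N_\beta}x_iz_\beta\qquad\text{for all }\beta,i.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be the ring of Witt vectors of $\k$, and $F$ an algebraic closure of its fraction field. Lift the $\chi_i$ by Teichm\"uller representatives, and lift the $\lambda_{ij}$ to $W$ subject to the same conditions. Over $F$, statements (1) and (3) hold for the algebras $R_{J,F}$ defined by the quantum Serre relations \cite[Theorems 2.6 and 3.3]{AS}.

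The algebra $R_{J,F}$ is a twist, by a bicharacter with values in $W^\times$, of the positive part of the De Concini--Kac algebra at a root of unity $v\in W$ of order $N_J$. We use Lusztig's root vectors and two integrality facts over $\Z[v^{\pm1}]$; see \cite[Chapters 38 and 41]{L} and \cite[Section 4]{Ki}. The root vectors lie in the algebra generated by the divided powers of the $x_i$. After multiplying $x_\beta$ by $1-v^{(\beta,\beta)}$, the Levendorskii--Soibelman straightening relations have integral coefficients.

These factors are units of $W$. So are the quantum factorials $[n]_i!$ for $n\le6$, and no root has a coordinate larger than $6$. Thus the $W$-span of the ordered monomials is the $W$-subalgebra generated by the $x_i$. It is stable under the coproduct, and its intersection with $Z_{J,F}$ is spanned by a subset of its basis. By \eqref{link}, the $W$-span of the $x^{\mathbf n}g$ is likewise the $W$-subalgebra generated by $\G$ and the $x_i$.

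Reduction modulo $p$ defines $R_J$ and proves (1). It also gives an algebra with basis $x^{\mathbf n}g$ which satisfies \eqref{central} and the relations of $U$. These monomials span $U$, so (3) follows.

Finally, $R_J$ is presented by the $x_\beta$ and the straightening relations, which have degrees $\beta+\beta'$. Hence $\operatorname{Tor}_2^{R_J}(\k,\k)$ is concentrated in these degrees. This space is the space of minimal generators of $I_J$, which proves (2).
\end{proof}

By (W2), $R_J/(z_\beta:\beta\in\Phi_J^+)=\B(V_J)$. Comparing Hilbert series shows that $Z_J$ is the algebra of coinvariants of $R_J\to\B(V_J)$. Thus neither $R_J$ nor $Z_J$ depends on the choice of root vectors.

\section{A class of pointed Hopf algebras}

Let $K$ be any finite-dimensional pointed Hopf algebra with $G(K)=\G$.

\subsection{Linking over $K$}

\begin{defn}
A \emph{datum} $\D$ over $K$ consists of elements $g_i\in\G$ and algebra maps $\omega_i:K\to\k$, $1\le i\le\theta$, such that $(q_{ij})=(\omega_j(g_i))$ is of finite Cartan type and
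\begin{equation}\label{yd}
\omega_i(k)g_i=\omega_i(k_{(2)})\,k_{(1)}g_iS(k_{(3)}),\qquad k\in K.
\end{equation}
We put $\chi_i=\omega_i|_\G$. \emph{Linking parameters} for $\D$ are scalars $\lambda_{ij}$ as in Section 2 which also vanish unless $\omega_i\omega_j=\varepsilon$ in the convolution algebra.
\end{defn}

Equation \eqref{yd} says that $\k x_i$ is a Yetter--Drinfel'd module over $K$ with degree $g_i$ and action $\omega_i$. Applying $\omega_j$ to it shows that the $\omega_i$ commute. Hence $K$ acts on the elements of degree $\alpha=\sum n_i\alpha_i$ of the free algebra by $\omega_\alpha=\prod\omega_i^{n_i}$. If $\omega_i\omega_j=\varepsilon$, then \eqref{yd} for $\k x_i\ot\k x_j$ shows that $g_ig_j$ is central in $K$.

Let $U_K$ be the quotient of $\k\langle x_1,\dots,x_\theta\rangle\#K$ by the $I_J$ and \eqref{link}. It is a Hopf algebra, since the $I_J$ are braided coideals and the relations \eqref{link} are skew-primitive.

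\begin{lem}\label{free}
The monomials $x^{\mathbf n}$ are a basis of $U_K$ as a right $K$-module.
\end{lem}

\begin{proof}
They span, so it remains to prove independence. Let $\G_0$ be generated by the $g_ig_j$ with $\lambda_{ij}\ne0$. Let $Y\subset U$ be generated by $\G_0$ and the $x_i$. It is free over $\k\G_0$ on the $x^{\mathbf n}$.

The assignments $\deg x_i=\omega_i$ and $\deg\G=\varepsilon$ define a grading of $U$, and hence of $Y$. Letting $K$ act on each homogeneous component by its degree makes $Y$ a $K$-module algebra. The elements $h^{-1}\#h$, $h\in\G_0$, are central in $Y\#K$. Setting them equal to $1$ gives the algebra $Y\ot_{\k\G_0}K$. It satisfies the relations of $U_K$ and is free over $K$ on the $x^{\mathbf n}$.
\end{proof}

\subsection{Root vector relations}

Let $Z\subset U_K$ be generated by the $z_\beta$. Then $ZK\cong Z\#K$ is a Hopf subalgebra. Extend $\omega_i$ to an algebra map $\tilde\omega_i:ZK\to\k$ by $\tilde\omega_i(z_\beta)=0$. We have
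\begin{equation}\label{move}
bx_i=\tilde\omega_i(b_{(1)})\,x_ib_{(2)},\qquad b\in ZK.
\end{equation}
Indeed, this identity is multiplicative in $b$, holds on $K$, and holds for $z_\beta$ by \eqref{central}.

\begin{defn}
A \emph{root vector map} is a Hopf algebra map $\varphi:ZK\to K$ with $\varphi|_K=\operatorname{id}$ and $\omega_i\circ\varphi=\tilde\omega_i$ for all $i$. We define
\[
u(K,\D,\lambda,\varphi)=U_K\big/\bigl(z_\beta-\varphi(z_\beta):\beta\text{ a positive root}\bigr).
\]
\end{defn}

\begin{thm}\label{exist}
The algebra $u(K,\D,\lambda,\varphi)$ is a pointed Hopf algebra with group $\G$. The $x^{\mathbf n}$ with $0\le n_\beta<N_\beta$ are a basis of it over $K$. Its dimension is $d\dim K$.
\end{thm}

\begin{proof}
The elements $z_\beta-\varphi(z_\beta)$ generate the Hopf ideal $I=\ker\varphi$ of $ZK$. Consider the automorphism $b\mapsto\tilde\omega_i(b_{(1)})b_{(2)}$ of $ZK$. Since $\tilde\omega_i=\omega_i\circ\varphi$, this automorphism and its inverse preserve $I$. By \eqref{move}, $Ix_i=x_iI$. So $U_KI$ is a two-sided Hopf ideal, and it is the defining ideal.

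By Lemma \ref{free} and \eqref{central}, $U_K$ is a free right $ZK$-module on the stated monomials. Hence $U_K/U_KI$ is free on them over $ZK/I=K$. It is generated by the pointed subcoalgebra $K+\sum\k x_i$, so its coradical is $\k\G$ \cite[Lemma 5.5.1]{Mo}.
\end{proof}

Root vector maps can be described by equations in $K$.

\begin{lem}\label{eqs}
The assignment $u_\beta=\varphi(z_\beta)$ identifies root vector maps with families $(u_\beta)$ in $K$ such that
\begin{enumerate}
\item[(a)] $ku_\beta=\omega_\beta^{N_\beta}(k_{(1)})u_\beta k_{(2)}$ for all $k\in K$,
\item[(b)] $\varepsilon(u_\beta)=0$ and $\omega_i(u_\beta)=0$ for all $i$,
\item[(c)] $\Delta(u_\beta)$ is obtained from the PBW expansion of $\Delta(z_\beta)$ by substituting $u_{\beta'}$ for each $z_{\beta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions are necessary. Conversely, by (b) and (c) the $u_\beta$ generate a bi-ideal on which the $\omega_i$ vanish. So do their convolution products. Taking $k=u_{\beta'}$ in (a) therefore gives
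\[
u_{\beta'}u_\beta=\chi_\beta^{N_\beta}\bigl(g_{\beta'}^{N_{\beta'}}\bigr)u_\beta u_{\beta'}.
\]
Together with (a), these are the defining relations of $ZK$ over $K$. Thus $\varphi$ exists as an algebra map, and (b) and (c) give the other properties.
\end{proof}

\section{Lifting}

Let $A$ be a finite-dimensional pointed Hopf algebra with $G(A)=\G$. Write $\gr A=R\#\k\G$ and $V=R(1)$. We use the notation of Proposition \ref{cartan}. The iterated coproduct embeds $R(n)$ in $V^{\ot n}$; equivalently, $R^*$ is a pre-Nichols algebra of $V^*$.

For $\gamma=(g,\chi)$ let
\[
P_\gamma=\{a\in A\mid\Delta a=a\ot1+g\ot a,\ \ hah^{-1}=\chi(h)a\text{ for }h\in\G'\}.
\]
The Taft--Wilson theorem and the semisimplicity of $\k\G'$ give
\begin{equation}\label{tw}
P_\gamma/(P_\gamma\cap\k\G)\cong V_\gamma,\qquad
P_\gamma\cap\k\G=\begin{cases}\k(1-g)&\text{if }\chi=\varepsilon,\\0&\text{otherwise.}\end{cases}
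\end{equation}
In particular $P_{\gamma_i}=\k a_i$, where $a_i$ has class $x_i$, and $ha_ih^{-1}=\chi_i(h)a_i$ for all $h\in\G$.

\subsection{The Sylow subalgebra}

We say that $A$ is of \emph{$p$-type} if $\dim A/|\G|$ is a power of $p$.

\begin{lem}\label{ptype}
The Hopf algebra $A$ is of $p$-type if and only if $V=V_0$.
\end{lem}

\begin{proof}
By (W2) and Nichols--Zoeller, $d$ divides $\dim R$. This proves one direction.

Suppose that $V=V_0$. All weights of $R$ lie in $\Lambda_0$, where $q$ is alternating of odd order. Let $\sigma$ be a power of $q$ with $\sigma^2=q$. Then $q(\gamma,\delta)=\sigma(\gamma,\delta)\sigma(\delta,\gamma)^{-1}$ on $\Lambda_0$. On $R_\gamma\ot R_\delta$ the braiding is $q(\gamma,\delta)$ times the braiding over $\G_p$. Twisting the product by $\sigma^{-1}$ and the coproduct by $\sigma$ therefore gives a Hopf algebra $R^\sigma$ in the Yetter--Drinfel'd modules over $\G_p$.

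The Hopf algebra $R^\sigma\#\k\G_p$ is a local algebra, so its dual is a connected coalgebra. The graded Hopf algebra of this dual is commutative \cite[Theorem 11.2.5]{Sw} and local. Its dimension is thus a power of $p$ \cite[14.4]{Wa}.
\end{proof}

Let $\M$ be the category of finite-dimensional left $A$-comodules with an action of $\G$ such that
\[
\delta(h\cdot m)=hm_{(-1)}h^{-1}\ot h\cdot m_{(0)}.
\]
The comodule socle of such an object belongs to $\YD$. Hence the simple objects of $\M$ are the $\k_\gamma$, and we define weights through composition factors. The category is monoidal, and weights multiply under tensor products. Call an object \emph{pure} if its weights lie in one coset of $\Lambda_0$. Subquotients of direct sums of pure objects are again such direct sums.

\begin{prop}\label{sylow}
Let $K\subset A$ be spanned by the matrix coefficients of all pure objects. Then $K$ is the largest Hopf subalgebra of $p$-type containing $\G$. Its infinitesimal braiding is $V_0$.
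\end{prop}

We call $K$ the \emph{Sylow subalgebra} of $A$.

\begin{proof}
Tensor products of pure objects are pure. So $K$ is a subbialgebra containing $\G$, and hence a Hopf subalgebra.

\smallskip\noindent\textbullet\ \emph{$K$ contains no $a_i$.} Regard $K$ as an object of $\M$ by $\Delta$ and conjugation. For a pure object $M$, give $M^*$ the dual action and the trivial coaction. The coefficient map $M\ot M^*\to K$ is then a morphism. Decomposing $M^*$ under $\G'$ shows that its source is a direct sum of pure objects. Thus $K$ is such a sum. But $\k1+\k a_i$ is indecomposable with weights $1$ and $\gamma_i\notin\Lambda_0$. So $a_i\notin K$, and $K$ is of $p$-type by Lemma \ref{ptype}.

\smallskip\noindent\textbullet\ \emph{$K$ contains every subcoalgebra $C\supset\k\G$ which is stable under conjugation by $\G$ and contains no $a_ih$, $h\in\G$.} Consider a nonsplit extension in $\M$ with coefficients in $C$. Let its subobject $\k m'$ have weight $\gamma'$ and its quotient have weight $\gamma\ne\gamma'$. Choose a $\G'$-eigenvector $m$ spanning the quotient. Then
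\[
\delta(m)=g_\gamma\ot m+y\ot m',\qquad
y\in C,\qquad yg_{\gamma'}^{-1}\in P_{\gamma\gamma'^{-1}}.
\]
If $y\in\k\G$, the extension lies in $\YD$ and splits into weight spaces. Hence $y\notin\k\G$, and $\gamma\gamma'^{-1}$ is a weight of $V$ by \eqref{tw}. By the assumption on $C$ it is none of the $\gamma_i$. So it lies in $\Lambda_0$.

Thus, among the objects with coefficients in $C$, there are no nonsplit extensions between simple objects from different cosets. Every such object is therefore a direct sum of pure ones. Applied to $C$ itself, this gives $C\subset K$.

\smallskip
The last step applies to every Hopf subalgebra of $p$-type containing $\G$. It also applies to $\k\G+\sum_{\gamma\in\Lambda_0}P_\gamma\G$, whose image in $V\#\k\G$ is $V_0\#\k\G$. This proves the remaining claims.
\end{proof}

The next lemma does not require $K$ to be generated by skew-primitive elements. Write $\ad(k)a=k_{(1)}aS(k_{(2)})$.

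\begin{lem}\label{character}
There are algebra maps $\omega_i:K\to\k$ with $\ad(k)a_i=\omega_i(k)a_i$. The pairs $(g_i,\omega_i)$ form a datum over $K$.
\end{lem}

\begin{proof}
Let $M=\ad(K)a_i$. We have
\begin{equation}\label{adj}
\Delta(\ad(k)a_i)=\ad(k)a_i\ot1+k_{(1)}g_iS(k_{(3)})\ot\ad(k_{(2)})a_i.
\end{equation}
So $M$ is an object of $\M$ under conjugation and $\delta(m)=\Delta m-m\ot1$, with coefficients in $K$.

Filter $M$ by the spaces $\ad(K_n)a_i$, where $(K_n)$ is the coradical filtration. Write $\gr K=R_K\#\k\G$. By \eqref{adj}, an element $r\#h$ with $r\in R_K(n)$ of weight $\gamma$ gives an element of weight $\gamma\gamma_i$ in the $n$-th quotient. Since $R_K(n)$ embeds in $V_0^{\ot n}$, all weights of $M$ lie in $\gamma_i\Lambda_0$. The comodule socle of $M$ is therefore contained in the sum of the $P_\gamma$ with $\gamma\in\gamma_i\Lambda_0$. These $\gamma$ satisfy $q(\gamma,\gamma)=q_{ii}\ne1$. By \eqref{tw} and Proposition \ref{cartan}, the socle is $\k a_i$.

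Suppose that $M\ne\k a_i$. A simple subcomodule of $M/\k a_i$ gives $m\in M\setminus\k a_i$, $g\in\G$ and $y\in K$ with
\[
\Delta m=m\ot1+g\ot m+y\ot a_i,\qquad \Delta y=g\ot y+y\ot g_i.
\]
If $y\in\k\G$, then $y=c(g-g_i)$ and $m+ca_i$ lies in the socle, which is impossible. So the class of $y$ in $\gr K$ is $v\#g_i$ with $0\ne v\in V_0$. The class of $m$ is then an element $r\in R(2)$ with reduced coproduct $v\ot x_i$.

Consequently $r$ annihilates exactly one of the subspaces $V_0^*x_i^*$ and $x_i^*V_0^*$ of $R^*$. They are equal by Lemma \ref{commute}, a contradiction. Thus $M=\k a_i$, and \eqref{adj} gives \eqref{yd}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $A$ be a finite-dimensional pointed Hopf algebra with group $\G$ and Sylow subalgebra $K$. Let $A'$ be the subalgebra generated by $K$ and all skew-primitive elements of $A$. Then there are a datum $\D$ over $K$, linking parameters $\lambda$ and a root vector map $\varphi$ such that
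\[
A'\cong u(K,\D,\lambda,\varphi).
\]
In particular, if $A$ is generated by group-like and skew-primitive elements, then $A\cong u(K,\D,\lambda,\varphi)$.

Conversely, for every $K$ of $p$-type and all $\D,\lambda,\varphi$, the Hopf algebra $u(K,\D,\lambda,\varphi)$ has Sylow subalgebra $K$, and its elements $a_i$ are the $x_i$ up to order and scalars. It is generated by group-like and skew-primitive elements if and only if $K$ is generated by such elements and $\varphi(Z)$.
\end{thm}

\begin{proof}
Take $\D$ from Lemma \ref{character}. Then $x_i\mapsto a_i$ defines a Hopf algebra map
\[
\pi:\k\langle x_1,\dots,x_\theta\rangle\#K\to A.
\]
Its image is $A'$ by \eqref{tw} and Proposition \ref{sylow}.

\smallskip\noindent\textbullet\ \emph{$\pi(I_J)=0$.} Otherwise choose $r\in I_J$ with $\pi(r)\ne0$, homogeneous of a degree $\alpha$ of least height. Then $r$ is not in the ideal generated by the elements of $I_J$ of smaller height. By Proposition \ref{pbw}(2), $\alpha=\beta+\beta'$. Since $I_J$ is a coideal, minimality gives $\pi(r)\in P_{\gamma_\alpha}$. This space is zero by Lemma \ref{comb}(1) and \eqref{tw}.

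\smallskip\noindent\textbullet\ \emph{The linking relations hold.} For $i\not\sim j$ the element $\ell=a_ia_j-q_{ij}a_ja_i$ lies in $P_{\gamma_i\gamma_j}$. By Lemma \ref{comb}(2), $\ell=\lambda_{ij}(1-g_ig_j)$, where we take $\lambda_{ij}=0$ if $\ell=0$.

Suppose that $\ell\ne0$. Then $g_ig_j\ne1$ and $\chi_i\chi_j=\varepsilon$, so $q_{ji}=q_{ij}^{-1}=q_{ii}$. Hence $\omega_i(\ell)=\lambda_{ij}(1-q_{ii}^2)\ne0$. Applying $\omega_i$ to the identity $\ad(k)\ell=(\omega_i\omega_j)(k)\ell$ in $K$ gives $\omega_i\omega_j=\varepsilon$. So the $\lambda_{ij}$ are linking parameters, and $\pi$ factors through $U_K$.

\smallskip\noindent\textbullet\ \emph{$\pi$ restricts to a root vector map.} The elements of $Z$ of degree at most $n$ form an object of $\M$ under $(\pi\ot\operatorname{id})\Delta$ and conjugation. Filtering by degree shows that its weights are products of the $\gamma_i^{N_i}$. It is therefore pure. Applying the counit shows that $\pi(z)$ is a matrix coefficient for each of its elements $z$. Thus $\pi(Z)\subset K$.

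Put $\varphi=\pi|_{ZK}$. For $b\in ZK$, equation \eqref{move} gives $\ad(\varphi(b))a_i=\tilde\omega_i(b)a_i$. Hence $\omega_i\circ\varphi=\tilde\omega_i$, and we obtain a surjection $u(K,\D,\lambda,\varphi)\to A'$.

\smallskip\noindent\textbullet\ \emph{This surjection is bijective.} Write $\dim K=p^a|\G|$. We have $K\subset A'$, and $\gr A'$ contains $\B(\bigoplus\k x_i)\#\k\G$. By Nichols--Zoeller, both $p^a$ and $d$ divide $\dim A'/|\G|$. They are coprime, so $\dim A'\ge d\dim K$. Now apply Theorem \ref{exist}.

\smallskip
For the converse, apply the first part to $A=u(K,\D,\lambda,\varphi)$. Its Sylow subalgebra $K'$ contains $K$, and the $x_i$ are among its elements $a_j$. Let $d'$ be the corresponding number for $A$. Then $d'\ge d$, with strict inequality if there is a further $a_j$. Since $d'\dim K'\le\dim A=d\dim K$, we have $K'=K$ and there is no further $a_j$.

Finally, let $K''\subset K$ be generated by $\varphi(Z)$ and the group-like and skew-primitive elements of $K$. It is a Hopf subalgebra, and all the data restrict to it. The subalgebra of $A$ generated by group-like and skew-primitive elements is generated by $K''$ and the $x_i$. By Theorem \ref{exist} it has dimension $d\dim K''$. This proves the last claim.
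\end{proof}

\begin{cor}\label{iso}
Let $K$ and $K'$ be of $p$-type. The isomorphisms
\[
u(K,\D,\lambda,\varphi)\to u(K',\D',\lambda',\varphi')
\]
are the maps given by a Hopf algebra isomorphism $f:K\to K'$ and by $x_i\mapsto s_ix'_{\tau(i)}$, where $\tau$ is a bijection, $s_i\in\k^\times$, and
\[
f(g_i)=g'_{\tau(i)},\qquad \omega'_{\tau(i)}\circ f=\omega_i,\qquad
\lambda_{ij}=s_is_j\lambda'_{\tau(i)\tau(j)},\qquad \varphi'\circ F=f\circ\varphi.
\]
Here $F:U_K\to U_{K'}$ is the isomorphism defined by the first three conditions.
\end{cor}

\begin{proof}
An isomorphism preserves the Sylow subalgebra and permutes the lines $\k a_i$. By Theorem \ref{main} it has the stated form. The first three conditions express that it respects the coproduct, the adjoint action and \eqref{link}. They define $F$, which maps $ZK$ onto $Z'K'$ by the end of Section 2. The last condition says that $F$ descends to the quotients.
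\end{proof}

\begin{cor}\label{dim}
Every finite-dimensional pointed Hopf algebra $A$ with group $\G$ has dimension
\[
p^b\,|\G|\prod_JN_J^{|\Phi_J^+|}
\]
for some $b\ge0$. In particular $\dim A/\dim A'$ is a power of $p$.
\end{cor}

\begin{proof}
The pointed Hopf algebra $R^*\#\k\G$ has the same dimension as $A$. Its Sylow subalgebra contains $V_0^*$. So it is generated by its Sylow subalgebra and the $x_i^*$, which are among its elements $a_j$ and have braiding matrix $(q_{ij})$. The four steps in the proof of Theorem \ref{main} apply to any subset of the $a_j$, because the roots of a subdiagram are roots of the whole diagram. They give the stated dimension.
\end{proof}

\begin{rem}\label{limits}
The inclusion $A'\subset A$ can be strict. If $x$ has self-braiding of order $N>1$, then $(\k[x]/(x^{Np}))^*\#\k\G$ has Sylow subalgebra $\k\G$, and $A'$ has index $p$. We do not classify such extensions of $A'$. They do not occur for liftings of Nichols algebras, nor for the character Hopf algebras considered in \cite{Hel}.
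\end{rem}

\subsection{Lifting of $\B(V)$ of diagonal type}

Assume now that $p\nmid|\G|$, so that every $V\in\YD$ is of diagonal type. Fix $V$ with $\dim\B(V)<\infty$. We make $K$ and the $\omega_i$ explicit for the \emph{liftings} of $\B(V)$, that is, for the $A$ with $R=\B(V)$.

Take $\sigma$ as in the proof of Lemma \ref{ptype}. A \emph{restricted $q$-Lie algebra} is obtained from a $\Lambda_0$-graded restricted Lie algebra $L$, with $L_\gamma^{[p]}\subset L_{\gamma^p}$, by multiplying the bracket on $L_\gamma\ot L_\delta$ by $\sigma(\gamma,\delta)$. This is Scheunert's twist \cite{Sch}. Twisting the restricted enveloping algebra in the same way gives a Hopf algebra $u(L)$ in $\YD$. It has the usual PBW basis, and for homogeneous elements
\[
yy'-q(\gamma,\delta)y'y=[y,y'],\qquad y^p=y^{[p]}.
\]

Let $E$ have a basis of elements $e_g$ of weight $(g,\varepsilon)$, for all $g\ne1$ with $(g,\varepsilon)\in\Lambda_0$. A \emph{Lie structure for $V$} is a restricted $q$-Lie algebra structure on $L=V_0\oplus E$ in which $E$ is central and $e_g^{[p]}=e_{g^p}$. Put
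\[
K(L)=(u(L)\#\k\G)\big/\bigl(e_g-(1-g)\bigr).
\]
A \emph{character} of $L$ is a linear form $\omega$ which vanishes on $[L,L]$ and on $L_\gamma$ for $\gamma\ne1$, and satisfies $\omega(y^{[p]})=\omega(y)^p$ for $y\in L_1$.

\begin{thm}\label{liftings}
The liftings of $\B(V)$ are exactly the Hopf algebras $u(K(L),\D,\lambda,\varphi)$ given by
\begin{enumerate}
\item[(1)] a Lie structure $L$ for $V$,
\item[(2)] characters $\omega_1,\dots,\omega_\theta$ of $L$, extended to $K(L)$ by $\omega_i|_\G=\chi_i$,
\item[(3)] scalars $\lambda_{ij}$ as in Section 2 which vanish unless $\omega_i+\omega_j=0$ on $L$,
\item[(4)] elements $u_\beta\in K(L)$ satisfying the equations of Lemma \ref{eqs}.
\end{enumerate}
Their dimension is $p^{\dim V_0}d\,|\G|$.
\end{thm}

\begin{proof}
The vertices of $V_0$ are isolated and have label $1$. Hence $\dim\B(V)=p^{\dim V_0}d$.

The elements $e_g-(1-g)$ are central and skew-primitive. By the PBW theorem, $u(L)\#\k\G$ is free of rank $p^{\dim V_0}$ over $u(E)\ot\k\G$. The assignment $e_g\mapsto1-g$ defines an algebra retraction of $u(E)\ot\k\G$ onto $\k\G$. So $K(L)$ is a pointed Hopf algebra of dimension $p^{\dim V_0}|\G|$ whose infinitesimal braiding contains $V_0$.

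Let $\omega:K(L)\to\k$ be an algebra map extending $\chi_i$, and let $y\in L$ have weight $(h,\chi)$. If $\chi\ne\varepsilon$, then $\omega(y)=0$. Since $\qt((h,\chi),\gamma_i)=1$, equation \eqref{yd} for $y$ reduces to $\omega(y)(1-h)=0$. It suffices to check \eqref{yd} on generators. Conversely, every character of $L$ extends as in (2), because $\chi_i(g)=1$ whenever $(g,\varepsilon)\in\Lambda_0$. Thus (2) describes the data over $K(L)$ with the given $g_i,\chi_i$, and (3) describes their linking parameters.

Each Hopf algebra in the statement therefore exists and has dimension $\dim\B(V)\cdot|\G|$. Its infinitesimal braiding contains $V$, so it is a lifting of $\B(V)$.

Conversely, a lifting $A$ is generated by group-like and skew-primitive elements. By Theorem \ref{main} it is some $u(K,\D,\lambda,\varphi)$, with $\dim K=p^{\dim V_0}|\G|$. Thus $\gr K=\B(V_0)\#\k\G$. Consider
\[
L=\bigoplus_{\gamma\in\Lambda_0}P_\gamma\ot\gamma\ \subset\ K\ot\k\Lambda_0.
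\]
As $q$ is alternating on $\Lambda_0$, this space is closed under $q$-commutators and $p$-th powers of homogeneous elements. By \eqref{tw} it is a Lie structure for $V$, with $e_g=(1-g)\ot(g,\varepsilon)$. The natural map $K(L)\to K$ is onto, and the dimensions agree.
\end{proof}

\subsection{Lifting with Cartan matrix $A_2$}

Let $\theta=2$ and $q_{11}=q_{22}=(q_{12}q_{21})^{-1}=t$, of order $N$. Suppose that $\G$ has exponent $N$ and that $V_0$ has only the trivial weight. Then $\Lambda_0=1$, since the Cartan matrix has determinant $3$. Put $x_{12}=x_1x_2-q_{12}x_2x_1$.

\begin{cor}
The liftings of $\B(V)$ are generated by $u(\mathfrak g)\ot\k\G$, $x_1$ and $x_2$, subject to the quantum Serre relations and
\begin{gather*}
hx_i=\chi_i(h)x_ih\quad(h\in\G),\qquad yx_i-x_iy=\omega_i(y)x_i\quad(y\in\mathfrak g),\\
x_1^N=y_1,\qquad x_2^N=y_2,\qquad x_{12}^N=\tfrac12(t-1)^Ny_1y_2+y_{12}.
\end{gather*}
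Here $\mathfrak g$ is a restricted Lie algebra on $V_0$ with characters $\omega_1,\omega_2$. With $\omega_{12}=\omega_1+\omega_2$, the elements $y_1,y_2,y_{12}\in\mathfrak g$ are subject exactly to
\[
[y,y_\beta]=N\omega_\beta(y)y_\beta\quad(y\in\mathfrak g),\qquad
\omega_i(y_\beta)=0,\qquad y_1\wedge y_2=0.
\]
\end{cor}

\begin{proof}
Under our assumptions $z_1$ and $z_2$ are primitive, and
\[
\Delta z_{12}=z_{12}\ot1+1\ot z_{12}+(t-1)^Nz_1\ot z_2.
\]
So $u_1=y_1$ and $u_2=y_2$ lie in $\mathfrak g$. Since $K=u(\mathfrak g)\ot\k\G$ is cocommutative, condition (c) of Lemma \ref{eqs} forces $y_1\ot y_2=y_2\ot y_1$. In that case its solutions are $u_{12}=\frac12(t-1)^Ny_1y_2+y_{12}$ with $y_{12}\in\mathfrak g$. Conditions (a) and (b) are the other two equations.
\end{proof}

\begin{rem}
In characteristic zero the root vector parameters in type $A_2$ can be chosen independently \cite{AS,Hel}. Here, for $\mathfrak g$ abelian with zero $p$-map, they form the variety $\{(y_1,y_2,y_{12}):y_1\wedge y_2=0\}$. It is singular as soon as $\dim\mathfrak g\ge2$.
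\end{rem}

\end{document}
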